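\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
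\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GamL}{\Gamma L}
\DeclareMathOperator{\PGamL}{P\Gamma L}

\begin{document}
\title[Groups of binary cyclic codes]{Realising Permutation Groups by Binary Cyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which iterated wreath products of primitive groups, and which direct products of symmetric groups, are automorphism groups of binary cyclic codes. This settles two problems of Bienert and Klopsch. In odd degree we solve the realisation problem for a class of permutation groups that includes all soluble groups. Apart from explicit exceptions, caused by the lengths $7$, $15$, $21$ and $23$, such a group occurs if and only if it is $2$-closed and contains the shift and the multiplier $2$.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group $\Aut(\C)$ of a binary linear code $\C\le\F_2^N$ consists of the coordinate permutations preserving $\C$. The code is cyclic if one of them is an $N$-cycle. We call a permutation group \emph{realisable} if it is the automorphism group of a binary cyclic code.

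Bienert and Klopsch \cite{BiKl10} asked which groups arise from cyclic codes. They realised $\Sym(n_1)\wr\dots\wr\Sym(n_r)$ for odd $n_i\ge3$, and $\Sym(a)\times\Sym(b)$ for coprime $a,b>2$. They also proved \cite[Theorem~E]{BiKl10} that the groups (1)--(3) of Theorem~\ref{thm:wreath} below are realisable, and that every other realisable primitive group is a proper subgroup of $\AGL(1,p)$ for a prime $p\ge5$. They left two specific problems open: to treat wreath products of symmetric groups of arbitrary degrees, and to decide which subgroups of $\AGL(1,p)$ occur. Our first theorem solves both. Wreath products act imprimitively, with the first factor acting on the smallest blocks.

\begin{thmABC}\label{thm:wreath}
Let $r\ge1$ and let $P_1,\dots,P_r$ be primitive groups of degree at least $2$. Then $P_1\wr\dots\wr P_r$ is realisable if and only if every $P_i$ is one of
\begin{enumerate}
\item $\Sym(n)$ of degree $n$,
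\item $\PGamL(d,q)$ of degree $(q^d-1)/(q-1)$, where $d\ge3$ and $q$ is even,
\item $M_{23}$ of degree $23$,
\item $C_p\rtimes K$ of odd prime degree $p\notin\{7,23\}$, where $2\in K\lneqq\F_p^*$,
\end{enumerate}
and the product does not end in $\Sym(n)\wr\Sym(2)\wr\Sym(2)$ for any $n\ge2$.
\end{thmABC}

In particular, $\Sym(n_1)\wr\dots\wr\Sym(n_r)$ with all $n_i\ge2$ fails to be realisable precisely when $r\ge3$ and $n_{r-1}=n_r=2$. An obstruction of this kind was suggested by computations in \cite[Section~8]{BiKl10}. For direct products the factor $\Sym(2)$ is an obstacle only when there are few factors.

\begin{thmABC}\label{thm:direct}
Let $r\ge2$ and $2\le n_1\le\dots\le n_r$. The group $\Sym(n_1)\times\dots\times\Sym(n_r)$, acting on the Cartesian product, is realisable if and only if the $n_i$ are pairwise coprime and either $n_1\ge3$ or $r\ge4$.
\end{thmABC}

Most of our work goes into a theorem in which no product structure is assumed. A \emph{section} of a transitive group is the group induced by the stabiliser of a block on the blocks of a finer system inside it. We call a section \emph{wild} if it is $\GamL(2,4)$ on $15$ points, or if it is primitive and neither is affine of prime degree nor contains the alternating group. A group without wild sections is \emph{tame}. Every soluble group of odd degree with a regular cycle is tame. Recall that a group is \emph{$2$-closed} if it contains every permutation which preserves all its orbits on ordered pairs.

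\begin{thmABC}\label{thm:odd}
Let $N$ be odd, and let $G\le\Sym(\Z/N\Z)$ be a tame group containing $x\mapsto x+1$. Then $G$ is realisable if and only if it contains $x\mapsto2x$, is $2$-closed, and is not exceptional.
\end{thmABC}

The exceptional groups are described in Definition~\ref{def:exc}. Each has a section equal to
$$\Aff(n):=\langle x\mapsto x+1,\ x\mapsto 2x\rangle\le\Sym(\Z/n\Z)$$
for some $n\in\{7,15,21,23\}$. In particular there are none if $N$ is divisible by none of $7,15,23$. In all other cases the proof gives an explicit code.

\begin{corABC}\label{cor:min}
Let $N$ be odd. Some binary cyclic code of length $N$ has only the automorphisms common to all shift-invariant binary codes on $\Z/N\Z$ if and only if $N$ is not of the form $7^a$, $23^a$, $3\cdot5^a$ or $3\cdot7^a$ with $a\ge1$.
\end{corABC}

Since \cite{BiKl10}, the possible groups in prime length have been listed over other fields \cite{GuGu13}, and the groups of irreducible cyclic codes have been classified \cite{FHLX26}. Further wreath and direct products were obtained from special generator polynomials in \cite{MaYa24,HMZ26}. Wu and Xiang \cite{WuXi26} identified the common group in Corollary~\ref{cor:min} as the group of a cyclotomic scheme. Zhang \cite{Zh26} showed that, on average over odd $N$, almost all codes have group $\Aff(N)$. These results concern particular or typical codes, whereas ours decide whether a prescribed group occurs.

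We do not solve the general problem. Wild imprimitive groups and groups of even degree are treated only as far as Theorems~\ref{thm:wreath} and~\ref{thm:direct} reach. Our non-existence statements concern the given permutation actions, not abstract isomorphism types. Theorems~\ref{thm:wreath} and~\ref{thm:odd} depend on the classification of finite simple groups through \cite{Jo02,Jo14}.

\medskip\noindent
\textit{Organisation.} Section~\ref{sec:prel} fixes notation and collects facts on linear groups. Section~\ref{sec:tame} describes the codes invariant under a tame group, and Section~\ref{sec:code} proves Theorem~\ref{thm:odd}. Theorems~\ref{thm:wreath} and~\ref{thm:direct} are proved in Sections~\ref{sec:wreath} and~\ref{sec:direct}, and Corollary~\ref{cor:min} in Section~\ref{sec:ex}.

\section{Preliminaries and basic set-up}\label{sec:prel}

\subsection{General notions}
In Sections~\ref{sec:prel}--\ref{sec:code} the length $N$ is odd. We identify $Z:=\Z/N\Z$ with its group of translations, and call $G\le\Sym(Z)$ \emph{admissible} if it contains $\Aff(N)$. The group of every shift-invariant binary code is admissible.

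Let $G$ be admissible. Every block system of $G$ consists of the cosets of a subgroup of $Z$, and in these sections \emph{block} means such a subgroup. Minimal blocks are non-zero by convention. Distinct minimal blocks have coprime orders. For blocks $A\le B$ the section on $B/A$ is written $G^{B/A}$, or $G^B$ if $A=0$. It is admissible, and its blocks correspond to the blocks of $G$ between $A$ and $B$.

Let $k$ be an algebraic closure of $\F_2$, let $V:=k^Z$, and let $X$ be the group of characters $Z\to k^*$, written additively. The $Z$-submodules of $V$ are the spans $V_S$ of the subsets $S\subseteq X$. The orbits of $\chi\mapsto2\chi$ are the \emph{cyclotomic classes}. A set $S$ is a union of these if and only if $V_S=k\otimes\C$ for a binary cyclic code $\C$; in that case $V_S$ and $\C$ have the same automorphisms.

We call $S$ \emph{invariant} if $V_S$ is $G$-invariant. An \emph{atom} is a minimal non-empty invariant set. Invariant sets are closed under unions, intersections and the operation
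$$S\mapsto S^*:=-(X\setminus S),$$
which corresponds to duality. The invariant subgroups of $X$ are the annihilators $B^\perp$ of the blocks. They form a distributive lattice $\D=\D(G)$. The sets
$$H^\circ:=H\setminus\bigcup\{J\in\D\mid J<H\},\qquad H\in\D,$$
are invariant and partition $X$. For $R\le H$ in $\D$ we write $G[H/R]$ for the section on $R^\perp/H^\perp$, whose character group is $H/R$. A subset of $X$ is \emph{$R$-saturated} if it is a union of cosets of $R$.

We use two facts freely.
\begin{itemize}
\item For $U\le Z$, a set $S$ is $U^\perp$-saturated if and only if $V_S$ is the direct sum of its subspaces supported on single cosets of $U$. Indeed, $V_{U^\perp}$ is spanned by the indicator functions of these cosets.
\item Images and preimages under $H\to H/R$ preserve invariance, taken with respect to $G$ and $G[H/R]$. The image corresponds to restricting functions to $R^\perp$, and the preimage to summing translates over the cosets of $R^\perp$.
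\end{itemize}

\begin{dfn}\label{def:exc}
A tame admissible group $G$ is \emph{exceptional} if there are $R\le H$ in $\D$ with $G[H/R]=\Aff(n)$, so that $R=nH$, and one of the following holds.
\begin{enumerate}
\item $(n,p)$ is $(7,7)$, $(21,7)$ or $(23,23)$. The atoms outside $H$ are $H$-saturated, and those in $H\setminus pH$ are $R$-saturated.
\item $(n,p)=(15,5)$. With $P$ the Sylow $5$-subgroup of $H$, the atoms outside $H$ are $P$-saturated, those in $H\setminus(3H\cup5H)$ are $R$-saturated, and those in $3H\setminus R$ are stable under $\Aut(P)\le\Aut(H)$.
\end{enumerate}
In case (1) we put $P:=H$.
\end{dfn}

\subsection{Primitive and linear groups}

\begin{lem}\label{lem:prim}
A primitive admissible group is affine of prime degree, or contains the alternating group, or is $M_{23}$, or is $\PGamL(d,q)$ with $q$ even and $Z$ a Singer cycle.
\end{lem}

\begin{proof}
By \cite[Theorem~3]{Jo02}, the primitive groups with a regular cycle, other than those of the first three kinds, are $\PSL(2,11)$ and $M_{11}$ of degree $11$ and the groups between $\PGL(d,q)$ and $\PGamL(d,q)$. The former two have no element of order $10$, so they do not contain $\Aff(11)$.

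In the projective case $Z\le[G,G]\le\PGL(d,q)$, and regular cyclic subgroups of $\PGL(d,q)$ are Singer cycles \cite{Jo02}. The normaliser of a Singer cycle induces only powers of the characteristic $p$. Hence $2(q-1)\equiv p^i(q-1)\pmod{q^d-1}$ for some $i$. In base $p$ the right side has digits $0$ and $p-1$ only, while the left side ends in $p-2$. So $p=2$, and $x\mapsto2x$ supplies all field automorphisms.
\end{proof}

Let $q=2^f$, $d\ge2$ and $m=df$. Identify the character $x\mapsto x^a$ of $\F_{2^m}^*$ with $a\in\Z/(2^m-1)\Z$. For $a\ne0$ let $w_j(a)$ be the sum of the base-$q$ digits of the least positive residue of $2^ja$. We use the following result of Delsarte \cite{De70} and Bardoe and Sin \cite{BaSi00}.

\begin{thm}\label{thm:BS}
The $\GL(d,q)$-module generated by $a\neq0$ is spanned by those $b\ne0$ for which $b\equiv a\pmod{q-1}$ and $w_j(b)\le w_j(a)$ for all $j$.
\end{thm}

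For $n=7,15,21,23$ let $Q_n$ be the simple group $\PSL(3,2)$, $\SL(2,4)$, $\PSL(3,4)$, $M_{23}$ of degree $n$. Then $\Pi_n:=Q_n\Aff(n)$ is $\PSL(3,2)$, $\GamL(2,4)$, $\PGamL(3,4)$, $M_{23}$, respectively.

\begin{lem}\label{lem:linear}
\begin{enumerate}
\item For $\PGamL(d,q)$ there is a smallest non-empty invariant subset of $X\setminus\{0\}$. It is $X\setminus\{0\}$ if $d=2$. It contains two cyclotomic classes of generators of $X$ if $d\ge3$, $q\ge4$ and $(d,q)\ne(3,4)$.
\item For $\GL(d,2)$ and $\GamL(3,4)$, acting on non-zero vectors, no invariant set contains one pair $\pm\chi$ of generators and is disjoint from another such pair.
\item For $N=n\in\{7,15,21,23\}$ the generators of $X$ form two cyclotomic classes $O$ and $-O$. They can be labelled so that every $\langle Z,Q_n\rangle$-invariant set meeting $-O$ also meets $O$ and contains at least four generators.
\item For $n=15,21$ put $W_{15}:=\{1,2,4,8\}$ and $W_{21}:=\{1,2,4,8,11,16,3,6,12\}$ in $X=\Z/n\Z$, and let $E\le X$ have order $3$. Then $W_n$ is $Q_n$-invariant and $(g-1)V_E\subseteq V_{W_n}$ for all $g\in Q_n$.
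\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $X$ consists of the multiples of $q-1$. The smallest set consists of those $a$ with $w_j(a)=q-1$ for all $j$, which for $d=2$ is every $a\neq0$.

In the last case $m\ge8$, so there is a unit $s\not\equiv\pm1$ modulo $m$. Put $a_s:=\sum_{j<f}2^{js}$. It has one binary digit $1$ in each class of positions modulo $f$, so it lies in the smallest set. It generates $X$ because it divides $2^{fs}-1$ and $\gcd(2^{fs}-1,2^m-1)=q-1$. The same holds for $a_1$. If $a_s$ and $a_1$ were in one class, then $I=\{0,s,\dots,(f-1)s\}$ would be an interval of $\Z/m\Z$ with $|I\cap(I+s)|\ge f-1$. As $2\le f\le m/3$, this forces $s\equiv\pm1$.

(2) The intersections of invariant sets with the set of generators form a chain. For $q=2$ this is clear. For $\GamL(3,4)$ the classes of generators are represented by $1,10,13,22,46,31$. These are all $1$ modulo $3$, and their pairs $(w_0,w_1)$ are
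$$(1,2),\ (4,2),\ (4,5),\ (4,5),\ (7,5),\ (7,8).$$
For a set $S$ of the excluded kind, the intersections of $S$ and $S^*$ with the generators would be incomparable.

(3) For $n\ne23$ this is read off from Theorem~\ref{thm:BS}. For $M_{23}$, the Golay code shows that one class $O$ is invariant. The class $-O$ is not, since the endomorphism ring of $V$ has dimension $2$.

(4) By Theorem~\ref{thm:BS}, $W_n$ and $W_n\cup\{\chi\}$ are $Q_n$-invariant for each $\chi\in E$. The perfect group $Q_n$ acts trivially on the one-dimensional quotient.
\end{proof}

\section{Tame groups and their invariant codes}\label{sec:tame}

This section proves the following proposition. It is an analogue for modules of the structure theory of Schur rings over cyclic groups, due to Leung and Man \cite{LeMa96} and Evdokimov and Ponomarenko \cite{EvPo03}.

\begin{pro}\label{pro:tame}
Let $G$ be tame and admissible. Then the atoms partition $X$. For each $H\in\D$ there are $R_H\le H$ in $\D$, a decomposition $H/R_H=X_0\oplus X_1\oplus\dots\oplus X_s$ and a group $K_H\ni2$ of units modulo $|X_0|$ with the following properties.
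\begin{enumerate}
\item The atoms of $G[H/R_H]$ are the orbits of $K_H\times\prod_{i\ge1}\Sym(X_i\setminus\{0\})$.
\item The atoms in $H^\circ$ are the preimages of the sets $K_H\chi\times\prod_{i\ge1}(X_i\setminus\{0\})$, where $\chi$ generates $X_0$.
\item If $\ell$ is prime and $\ell^2$ divides $|X_0|$, then $1+|X_0|/\ell\notin K_H$.
\end{enumerate}
\end{pro}

By (1), the members of $\D$ between $R_H$ and $H$ correspond to the sums of a subgroup of $X_0$ and some of $X_1,\dots,X_s$.

\begin{cor}\label{cor:tame}
Let $G$ be tame and admissible, and let $H\in\D$.
\begin{enumerate}
\item $\Aut(X)$ permutes the atoms in $H^\circ$ transitively.
\item The number of atoms is the number of orbits of $G$ on $Z\times Z$.
\item Suppose that $G[H/R]=\Aff(n)$ with $n\in\{15,63\}$, and that all lower covers of $H$ in $\D$ contain $R$. Then the atoms in $H^\circ$ are $R$-saturated.
\end{enumerate}
\end{cor}

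We need three lemmas, in which $G$ is any admissible group. Related reductions by block translations, diagonal factors and cyclic cores appear in \cite{Zh26}.

Let $L\ne0$ be a block such that either $G^L$ is primitive with socle $Q$, or $G^L=\Pi_{15}$ and $Q=Q_{15}$. Let $Y(L)\trianglelefteq G$ consist of the elements which fix each coset of $L$ and act on it within the translated copy of $Q$. This group induces $Q$ on every coset: it contains $L$ if $Q$ is abelian, and otherwise it contains the last derived subgroup of the kernel of $G$ on $Z/L$. The cosets on which $Y(L)$ has the same kernel as on $L$ make up a block $U(L)$. We call $L$ \emph{diagonal} if $U(L)=Z$, that is, if $Y(L)\cong Q$.

\begin{lem}\label{lem:local}
Put $Y:=Y(L)$ and $U:=U(L)$.
\begin{enumerate}
\item If $S$ is invariant, then $S\setminus(L\cap Q)^\perp$ is $U^\perp$-saturated.
\item If $G^L$ is primitive and $Q$ is non-abelian, then $U=L\oplus L'$ for a block $L'$, and $Y$ acts on $U$ as $Q\times1$.
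\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $S_1:=S\setminus(L\cap Q)^\perp$. If $Q=L$, then $S_1$ is invariant and $Y$ is abelian of odd order. The non-trivial characters of $Y$ occurring on different cosets of $U$ have different kernels. So $V_{S_1}$ splits along these cosets.

If $Q$ is non-abelian, the subdirect product $Y$ is a direct product of copies of $Q$, one for each coset of $U$. Let $z$ generate $L\cap Q$. Then $Y$ contains the permutation $t$ which acts as $z$ on one coset of $U$ and trivially elsewhere. As $z-1$ is invertible on $V_{S_1}$, the space $(t-1)V_{S_1}$ is the projection of $V_{S_1}$ to that coset. It lies in $V_S$ and in $(z-1)V$, hence in $V_{S_1}$.

(2) The actions of $Q$ on the cosets of $L$ in $U$ differ by automorphisms induced by $U$, which have odd order. For the groups of Lemma~\ref{lem:prim}, the images of a point stabiliser under $\Aut(Q)$ form at most two $Q$-classes. So the actions are equivalent. Therefore the stabiliser of $0$ in $Y$ fixes exactly one point in each of these cosets. These points form the required block $L'$.
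\end{proof}

\begin{lem}\label{lem:reduce}
Let $L_1,\dots,L_t$ be minimal blocks with no $G^{L_i}$ wild, and put $\Sigma:=X\setminus\bigcup_iL_i^\perp$. Let $U$ be minimal among the blocks for which all invariant subsets of $\Sigma$ are $U^\perp$-saturated. Then each $L_i$ lies in $U$ and is diagonal for $G^U$.
\end{lem}

\begin{proof}
If $L_i\not\le U$, then $L_i\cap U=0$, so $L_i^\perp+U^\perp=X$ and $\Sigma$ is not $U^\perp$-saturated. If $L_i$ were not diagonal for $G^U$, then Lemma~\ref{lem:local}(1), in which now $L\le Q$, would give a smaller block than $U$ with the same property.
\end{proof}

\begin{lem}\label{lem:central}
Let $A<B$ be blocks with $A\trianglelefteq G$, and suppose that every minimal block in $A$ is diagonal.
\begin{enumerate}
\item If $G^{B/A}$ is affine of prime degree and every minimal block in $B$ is diagonal, then $B\trianglelefteq G$.
\item Suppose that $G^{B/A}$ has degree $n\ge5$, and that either it contains $Q:=\Alt(n)$, or it is $\Pi_n$ and $Q:=Q_n$. Then $B=A+B_1$ for a block $B_1$ satisfying one of
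\begin{enumerate}
\item $B=A\oplus B_1$ and $1\times Q\le G^B$;
\item $n=5$ and $G^{B_1}=\GamL(2,4)$, of degree $15$;
\item $Q=Q_{21}$ and $G^{B_1}=\GamL(3,4)$, of degree $63$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $G$ which fix every coset of $A$ and act on it as a translation form an abelian group of exponent $|A|$. Its elements of prime order $\ell$ lie in $Y(L)=L$, where $L\le A$ has order $\ell$. So this group is cyclic and equals $A$. The normal closure $M$ of $B$ in $G$ centralises $A$. It follows that $M/A$ is faithful on $Z/A$.

(1) Here $M/A$ is an elementary abelian $\ell$-group, where $\ell=|B:A|$. Since $A$ is central in $M$ and $\ell$ is odd, $x\mapsto x^\ell$ is a homomorphism $M\to A$. Its kernel is normal in $G$ and contains the point stabiliser $M_0$. As $M=BM_0$, the kernel is $LM_0$, where $L\le B$ has order $\ell$. Thus $L$ is a minimal block, $G^L$ is affine, and $LM_0\le Y(L)=L$. Hence $M_0=1$ and $M=B$.

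(2) The last derived subgroup of $M$ is a perfect central extension of a power of $Q$. So it is a central product of quasisimple groups with centres in $A$. Exactly one factor $\widehat Q$ acts non-trivially on $B/A$. The others induce abelian groups on $B$ and hence act trivially there. So $\widehat Q$ induces a normal subgroup of $G^B$, and the $\widehat Q$-orbit $B_1$ of $0$ is a block with $A+B_1=B$. If $A\cap B_1=0$, then (a) holds.

Otherwise the preimage in $\widehat Q$ of a point stabiliser of $Q$ has the non-trivial cyclic quotient $A\cap B_1$, of odd order. The Schur multiplier of $Q$ is a $2$-group, except that its odd part has order $3$ for $\Alt(7)$ and $\PSL(3,4)$ \cite{Atlas}. The point stabilisers are $\Alt(n-1)$, $\Sym(4)$, $C_2^2$, $C_2^4\rtimes\Alt(5)$ and $M_{22}$, and the preimage of $\Alt(6)$ in $3.\Alt(7)$ is perfect. So the only possibilities are $\widehat Q=\SL(2,4)$ with $n=5$, and $\widehat Q=\SL(3,4)$. In both, $\widehat Q=\SL(d,4)$ acts on $B_1$ as on non-zero vectors, and its normaliser in $\Sym(B_1)$ is $\GamL(d,4)$. By admissibility $B_1$ lies in the derived group, so it is a Singer cycle of $\GL(d,4)$, and $G^{B_1}$ is the whole normaliser.
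\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:tame}]
Passing to $G[H/0]$, we may assume that $H=X$. Apply Lemma~\ref{lem:reduce} to all minimal blocks, so that $\Sigma=X^\circ$. Put $R_H:=U^\perp$ and replace $G$ by $G^U$. Now all minimal blocks are diagonal. Let $L_1,\dots,L_s$ be those with insoluble section. By Lemma~\ref{lem:local}(2) we have $Z=A\oplus L_1\oplus\dots\oplus L_s$ for a block $A$, and $G\ge\prod\Alt(L_i)$.

Let $A_0$ be the largest subgroup of $A$ normal in $G$. Suppose that a block $B\le A$ covers $A_0$. By Lemma~\ref{lem:central}, either $B$ is normal, or $A$ contains a minimal block with insoluble section, or $G$ has a section $\GamL(2,4)$. All three are impossible. So $A\trianglelefteq G$, and
$$A\times\prod\Alt(L_i)\le G\le(A\rtimes K_H)\times\prod\Sym(L_i),$$
where $K_H$ is the group of automorphisms of $A$ induced by $G$.

Let $X_0,X_1,\dots,X_s$ be the character groups of $A,L_1,\dots,L_s$. As $|L_i|\ge5$ is odd, the functions on $L_i$ with sum zero form an irreducible $k\Alt(L_i)$-module. This gives (1) and (2), and (2) shows that the atoms partition $X$. If (3) failed, all sets in (2) would be saturated by the subgroup of order $\ell$ of $X_0$, contrary to the minimality of $U$.
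\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tame}]
Part (1) is immediate. Both numbers in (2) equal $\dim\operatorname{End}_{kG}(V)$.

In (3) the indices of the lower covers of $H$ are the primes dividing $n$. So only these primes divide $|H:R_H|$, and $X_1,\dots,X_s$ have prime order. Suppose that $|H:R_H|$ does not divide $n$. Then some prime $\ell\mid n$ divides $|X_0|$ to a higher power than it divides $n$. Hence $1+|X_0|/\ell$ is a power of $n+1$ modulo $|X_0|$. As $n+1$ is a power of $2$, this contradicts Proposition~\ref{pro:tame}(3). Thus $R\le R_H$.
\end{proof}

\section{The codes $\C(G)$ and their automorphism groups}\label{sec:code}

Let $G$ be tame and admissible. Unless stated otherwise, atoms, covers and the sets $H^\circ$ refer to $G$.

Fix a generator of each subgroup of $X$ of prime power order. For $H\le X$ let $g_H$ be the sum of the fixed generators of the Sylow subgroups of $H$. For $H\in\D$ let $\Theta_H\subseteq H^\circ$ be the atom containing $g_H$. The lattice $\D$ is graded, and we put $\eps(H):=(-1)^{\operatorname{rank}(H)}$.

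Call $H\in\D$ \emph{Mersenne} if there is $R\le H$ in $\D$ such that $G[H/R]=\Aff(2^d-1)$ with $d\ge5$ and the atoms in $H^\circ$ are $R$-saturated. These atoms are then the preimages of the $\varphi(2^d-1)/d$ classes of generators of $H/R$. They fall into pairs $\pm\Theta$ with $\Theta\ne-\Theta$, and there are at least three pairs. To see this, check $d=5,6,7$ directly and use $\varphi(n)\ge n^{2/3}$, valid for odd $n\ge5$, when $d\ge8$.

If $H$ is Mersenne, choose an atom $\Theta\ne\pm\Theta_H$ in $H^\circ$ and put $T_H:=\Theta_H\cup\Theta\cup-\Theta$, so that $\Theta_H=T_H\setminus-T_H$. Otherwise put $T_H:=\Theta_H$. Let $\C(G)$ be the binary cyclic code belonging to
$$S:=\bigcup_{\eps(H)=1}T_H\ \cup\bigcup_{\eps(H)=-1}(H^\circ\setminus T_H).$$
This extends the alternation between odd and even levels in \cite[Section~2.4]{BiKl10}; compare also the treatment of rational circulant graphs in \cite{KlKo10}. By construction,
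\begin{equation}\label{eq:alt}
\text{if $H$ covers $J$ in $\D$, then exactly one of $g_H,g_J$ lies in $S$.}
\end{equation}
Put $S_H:=S$ if $\eps(H)=1$ and $S_H:=S^*$ otherwise. Then $S_H$ is invariant under $\Aut(\C(G))$, and $S_H\cap H^\circ=\eps(H)T_H$.

\begin{pro}\label{pro:yes}
If $G$ is $2$-closed and not exceptional, then $\Aut(\C(G))=G$.
\end{pro}

\begin{pro}\label{pro:no}
An exceptional group is not realisable.
\end{pro}

These imply Theorem~\ref{thm:odd}, once we know that a tame group $G=\Aut(\C)$ is $2$-closed. By Proposition~\ref{pro:tame}, $G$ commutes with a projection onto $k\otimes\C$. A permutation preserving the orbits of $G$ on pairs commutes with this matrix as well, and so preserves $\C$.

\begin{lem}\label{lem:sat}
Let $R\le H_0\le H_1$ in $\D$, and suppose that $S\cap(H_1\setminus H_0)$ is $R$-saturated. Then every atom in $H_1\setminus H_0$ is $R$-saturated. Moreover, if $H\in\D$ lies in $H_1$ but not in $H_0$, then all lower covers of $H$ contain $R$.
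\end{lem}

\begin{proof}
Take such an $H$ and put $I:=H+R$. Suppose that a lower cover $J$ of $I$ does not contain $R$. Then $J+R=I$, so $R$ contains the Sylow $\ell$-subgroup of $I$ for every prime $\ell$ dividing $|I:J|$. Hence $g_I-g_J\in R$, contrary to \eqref{eq:alt}. So all lower covers of $I$ contain $R$, and none of them can contain $H$. Thus $I=H$ and $H^\circ$ is $R$-saturated. Therefore $T_H$ and $\Theta_H$ are $R$-saturated, and Corollary~\ref{cor:tame}(1) applies.
\end{proof}

\begin{lem}\label{lem:rigid}
If $G$ is $2$-closed and $G\le\tG\le\Aut(\C(G))$ with $\tG$ tame, then $\tG=G$.
\end{lem}

\begin{proof}
Suppose that $\D(\tG)\neq\D$. Take $J$ maximal in $\D\setminus\D(\tG)$, and let $H$ cover $J$. Then $H\in\D(\tG)$, and both $g_H$ and $g_J$ lie in the set $H^\circ$ formed for $\tG$. Apply Proposition~\ref{pro:tame} to $\tG$ and $H$. As $g_J$ projects to a generator of $X_0$, the groups $J$ and $H$ have the same Sylow subgroups for the primes dividing $|X_0|$. So $g_J$ and $g_H$ have the same projection to $X_0$, and they lie in one atom of $\tG$. This contradicts \eqref{eq:alt}.

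Hence $\D(\tG)=\D$. Now every $T_H$, and therefore every $\Theta_H$, is $\tG$-invariant. By Corollary~\ref{cor:tame} the two groups have the same atoms, and so the same orbits on pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:yes}]
Let $G$ be $2$-closed, and suppose that $\tG$ is minimal subject to $G<\tG\le\Aut(\C(G))$. We show that $G$ is exceptional. By Lemma~\ref{lem:rigid} there is a wild section $\Pi:=\tG[H/R]$. Choose one with $H$ minimal and put $n:=|H:R|$. In Steps 1--3 we work on $Z/H^\perp$. We write $L:=R^\perp/H^\perp$, and form $Q$, $Y=Y(L)$ and $U=U(L)$ for $\tG[H/0]$.

\smallskip\noindent
\textit{Step 1: $G[H/R]=\Aff(n)$.} This group is a tame admissible subgroup of $\Pi$. If $\Pi$ is $M_{23}$ or $\GamL(2,4)$, then $\Aff(n)$ is maximal in $\Pi$ and we are done. Let $\Pi=\PGamL(d,q)$. By Kantor \cite{Ka80}, a subgroup of $\GL(d,q)$ containing a Singer cycle has a naturally embedded $\GL(d/r,q^r)$ as a normal subgroup, for some $r\mid d$. If $r=d$ we obtain $\Aff(n)$. If $r<d$, then $G$ has a section $\PGamL(d/r,q^r)$. As $\Pi$ is wild and $G$ is tame, this forces $(d,q,r)=(4,2,2)$. But then $G[H/R]=\GamL(2,4)$, which is excluded too.

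In particular, all subgroups between $R$ and $H$ lie in $\D$.

\smallskip\noindent
\textit{Step 2: if $\Pi$ is primitive, then $\Pi=\Pi_n$ with $n\in\{7,21,23\}$, and the atoms in $H\setminus pH$ are $R$-saturated.} Write $U=L\oplus L'$ by Lemma~\ref{lem:local}(2). The section of $\tG$ on $U/L'$ has socle $Q$ and is wild, so $L'=0$ by the minimality of $H$. By Lemmas~\ref{lem:local}(1) and~\ref{lem:sat}, the atoms in $H\setminus(L\cap Q)^\perp$ are $R$-saturated and all lower covers of $H$ contain $R$. So the atoms in $H^\circ$ are the preimages of the classes of generators of $H/R$.

The image $W$ of $S_H\cap H$ in $H/R$ is $\Pi$-invariant, and the generators in $W$ form the image of $\eps(H)T_H$. We exclude the unwanted groups $\PGamL(d,q)$, $q=2^f$, by means of Lemma~\ref{lem:linear}.
\begin{itemize}
\item Let $d=2$, so that $f\ge3$ and $L\le Q$. Then $S$ contains or avoids $H\setminus R$. By \eqref{eq:alt}, $H$ covers $R$, so $n=q+1$ is prime. Moreover $T_H=H^\circ$, so $H^\circ$ is one atom. This gives $2^f=2f$, which is false.
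\item Let $d\ge3$, $q\ge4$ and $(d,q)\neq(3,4)$. There are at least two classes of generators, so $T_H\ne H^\circ$. Hence both $W$ and $W^*$ contain the smallest set of Lemma~\ref{lem:linear}(1). So $W\cap W^*=W\setminus-W$ contains two classes of generators. But $T_H\setminus-T_H$ contains at most one atom.
\item Let $q=2$ and $d\ge5$. Then $H$ is Mersenne, and $W$ contradicts Lemma~\ref{lem:linear}(2).
\item Let $(d,q)=(4,2)$. As $U=L$, the group $Y$ contains a copy of $Q_{15}$ supported on $L$. So the stabiliser in $\tG$ of the block system belonging to $3H$ lies strictly between $G$ and $\tG$, contrary to minimality.
\end{itemize}
In the three remaining cases $|L\cap Q|=p$, which proves the claim.

\smallskip\noindent
\textit{Step 3: if $\Pi=\Pi_{15}$, then the atoms in $H\setminus5H$ are as in Definition~\ref{def:exc}(2).} By Lemmas~\ref{lem:local}(1) and~\ref{lem:sat} they are $U^\perp$-saturated, and every minimal block of $G[H/0]$ lies in $U$.

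The group $Y$ induces $Q\cong\Alt(5)$ on $U$, and this contains the subgroup $C_5\le L$. The cyclic group $U$ acts on $Q$ by conjugation, and $C_5$ is self-centralising in $\Aut(Q)$. Hence $U=C_5\oplus U'$, where $U'$ centralises $Y$. Let $E\le L$ have order $3$. Then $Y$ acts on $U/E=C_5\oplus U'/E$ as $\Alt(5)\times1$. Consequently the $\tG$-invariant set $S\cap(3H\setminus R)$ is stable under $\Aut(P)$. So are the sets $T_J$ and $\Theta_J$ inside $3H\setminus R$, and hence, by Corollary~\ref{cor:tame}(1), all atoms there.

Suppose that $G[H/0]$ has a minimal block $L_1$ other than $E$ and $C_5$. Then $L_1\le U'$, so $L_1$ centralises $Y$. By the minimality of $\tG$ we have $\tG[H/0]=G[H/0]\,Y$, so $L_1$ is a block of this group too. Its section on $(L\oplus L_1)/L_1$ has $Q_{15}$ as a normal subgroup and hence is $\GamL(2,4)$. This contradicts the minimality of $H$. So the only lower covers of $H$ are $3H$ and $5H$, and Corollary~\ref{cor:tame}(3) completes the step.

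\smallskip
In all cases we now have $\Pi=\Pi_n$, every lower cover of $H$ contains $R$, and $H^\circ$ consists of two atoms. It remains to show that the atoms outside $H$ are $P$-saturated. We note that
\begin{equation}\label{eq:P}
\text{if $I\in\D(\tG)$, $I\le H$ and $I\not\le R$, then $P\le I$.}
\end{equation}
Indeed, for $n\ne15$ we have $I+R=H$, so $I$ lies in no lower cover of $H$. For $n=15$ the sum $I+R$ is $3H$ or $H$.

\smallskip\noindent
\textit{Step 4: if $J$ covers $H$, then the atoms in $J\setminus H$ are $P$-saturated.} Let $F$ be the kernel of $\tG$ on $Z/H^\perp$. By Step~1 we have $GF\ne\tG$, so $F\le G$. On $H^\perp$ the group $F$ contains the translations, so it has at most one block system of each block size there. These systems are therefore preserved by the stabiliser of $H^\perp$ in $\tG$. Hence $J\in\D(\tG)$. Also, the group induced by $F$ contains the socle of the primitive group $\tG[J/H]$, so this section is not wild.

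Work on $Z/J^\perp$, and let $A<B$ be the blocks annihilated by $H$ and $R$. Apply Lemma~\ref{lem:reduce} to $\tG[J/0]$ and the single minimal block $A$, and now let $U$ denote the resulting block. If $B\not\le U$, then $P\le U^\perp$ by \eqref{eq:P}, and Lemma~\ref{lem:sat} proves the claim. So suppose that $B\le U$. We derive a contradiction.

The block $A$ is diagonal for $\tG^U$. If $\tG^A$ is affine, then $A\trianglelefteq\tG^U$ and Lemma~\ref{lem:central}(2) applies. Otherwise Lemma~\ref{lem:local}(2) gives $B=A\oplus B_1$ and $\Alt(A)\times1\le\tG^B\le\Sym(A)\times\Pi_n$, and the last derived subgroup of $\tG^B$ contains $1\times Q_n$. Hence one of the following holds:
\begin{enumerate}
\item[(i)] $n=21$, $|B|=63$ and $\tG^B=\GamL(3,4)$;
\item[(ii)] $B=A\oplus B_1$ for a block $B_1$, and $1\times Q_n\le\tG^B$.
\end{enumerate}
A lower cover of $J$ other than $H$ meets $H$ in a lower cover of $H$. So all lower covers of $J$ contain $R$.

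In case (i) the group $G^B$ induces $\Aff(21)$ on $B/A$, so it is $\Aff(63)$. By Corollary~\ref{cor:tame}(3), $J$ is Mersenne. The image of $S_J\cap J$ in $J/R$ now contradicts Lemma~\ref{lem:linear}(2).

In case (ii) write $J/R=X'\oplus H/R$, where $|X'|=|A|$ is prime to $n$. The sets $H^\circ$ and $J^\circ$ are the preimages of $\{0\}\times(O\cup-O)$ and $(X'\setminus\{0\})\times(O\cup-O)$. The elements $g_H$ and $g_J$ have the same component $g$ in $H/R$. Choose $I\in\{H,J\}$ with $\eps(I)g\in-O$, and let $\alpha\in X'$ be the other component of $\eps(I)g_I$. The set
$$W:=\{\chi\in H/R\mid(\alpha,\chi)\text{ lies in the image of }S_I\cap J\}$$
is $\langle B_1,Q_n\rangle$-invariant and meets $-O$. All generators in $W$ come from $\eps(I)T_I$. By Lemma~\ref{lem:linear}(3), $W$ meets $O$ and contains at least four generators.

The sets $X'\times O$ and $X'\times-O$ are invariant under $G^B\le\Sym(A)\times\Aff(n)$. So $T_I$ is not a single atom. Thus $I=J$, and $J$ is Mersenne with a section of some degree $2^d-1$. Comparing lower covers, we see that $\ell:=|A|$ is prime and that $2^d-1$ has the same prime divisors as $n\ell$. Two of the four generators come from the same atom, so the order of $2$ modulo $\ell$ is less than $d$.

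By Zsigmondy's theorem, $2$ has order $d$ modulo some prime unless $d=6$. Such a prime must divide $n$. As $d\ge5$, this gives $d=11$, $n=23$ and $\ell=89$; but $2$ has order $11$ modulo $89$. If $d=6$, then $n=7$ and $\ell=3$, and $H$ has a lower cover of index $3$, which does not contain $R$. Both cases are impossible.

\smallskip\noindent
\textit{Step 5: $P\le R_I$ for every $I\in\D$ with $I\not\le H$.} We use induction on $|I|$. If $R_I\not\le H$, then $P\le R_{R_I}\le R_I$. So assume that $R_I\le I_0:=I\cap H$. Let bars denote images in $I/R_I=X_0\oplus\dots\oplus X_s$.

If $I_1\le I$ covers $I_0$, then $H+I_1$ covers $H$. By Step~4 the atoms in $I_1\setminus I_0$ are $P$-saturated. In particular $P\le I_0$, and the orbits of Proposition~\ref{pro:tame}(1) inside $\bar I_1\setminus\bar I_0$ are $\bar P$-saturated. Suppose that $\bar P\ne0$.

Let $\ell$ be a prime dividing $|I_1:I_0|$, and take $\chi\in\bar I_1\setminus\bar I_0$ of $\ell$-power order. Its orbit lies in one summand $X_i$, so $\bar P\le X_i\cap\bar I_0$. For $i\ge1$ this would give $X_i\le\bar I_0$, which is false. So $i=0$, and $\bar P$ is an $\ell$-subgroup of $X_0$. Every prime divisor of $|I:I_0|$ occurs as $\ell$ for a suitable cover $I_1$. Hence $I/I_0$ is an $\ell$-group.

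Now let $\chi_0$ be the $X_0$-component of a generator of $\bar I_1$. It generates a subgroup of $\ell$-power index in $X_0$, and its order is divisible by $\ell^2$. By saturation there is $u\in K_I$ such that $u\chi_0-\chi_0$ has order $\ell$. Then $u\ne1$, but $u\equiv1$ modulo $\ell$ and modulo the $\ell'$-part of $|X_0|$. So some power of $u$ is $1+|X_0|/\ell$, contrary to Proposition~\ref{pro:tame}(3).

Thus all atoms outside $H$ are $P$-saturated, and $G$ is exceptional.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:no}]
Let $H,R,n,p,P$ be as in Definition~\ref{def:exc}, and now let $S$ be any invariant set. We construct $\sigma\notin G$ preserving $V_S$. Put $S_1:=S\cap(H\setminus pH)$ if $n\ne15$, and $S_1:=S\cap(H\setminus(3H\cup5H))$ if $n=15$. Then $S_1$ is the preimage of a union $W$ of cyclotomic classes in $H/R$. Put $\bar Z:=Z/H^\perp$ and $L:=R^\perp/H^\perp$.

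We first find $\tau\in\Sym(L)\setminus\Aff(n)$ with
$$\tau V_W=V_W\qquad\text{and}\qquad(\tau-1)V_{pH/R}\subseteq V_W.$$
Here $Q_n$ may be replaced by its conjugate under $x\mapsto-x$.
\begin{itemize}
\item If $n\in\{7,23\}$, or if $W=\pm W_n$, take $\tau$ in the appropriate copy of $Q_n$; see Lemma~\ref{lem:linear}.
\item In the other cases with $n=21$, write $W=(\{0\}\times W')\cup(\{\pm1\}\times W'')$ in $\Z/3\Z\times\Z/7\Z$. Then $W'$ and $W''$ are not opposite cyclotomic classes, so one copy of $Q_7$ preserves both. Take $\tau\in1\times Q_7$.
\item In the other cases with $n=15$, the set $W$ is empty or consists of all generators. Take $\tau\in1\times\Sym(5)$.
\end{itemize}

For $n=15$ the permutation $\tau$ commutes with the subgroup $E\le L$ of order $3$. We may therefore extend it by $\tau(x+y):=\tau(x)+y$, for $x\in L$ and $y$ in the Hall $5'$-subgroup of $\bar Z$. In all cases let $\tau$ fix the remaining points of $\bar Z$. It restricts to a translation on each coset of $P^\perp/H^\perp$. Hence it lifts to some $\sigma\in\Sym(Z)$ which restricts to a translation on each coset of $P^\perp$. We have $\sigma\notin G$, because $G[H/R]=\Aff(n)$.

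Since $S\setminus H$ is $P$-saturated, $\sigma$ preserves $V_{S\setminus H}$. Computing on each coset of $L$, we see that $\sigma$ preserves $V_{S_1}$ and that $(\sigma-1)V_{pH}\subseteq V_{S_1}$. This finishes the proof if $n\neq15$.

For $n=15$ there remains $S\cap(3H\setminus R)$. It has the form $(P\setminus5P)+S'$, where the elements of $S'$ have order prime to $5$. On $\bar Z/E$ the permutation $\tau$ acts on the Sylow $5$-factor only, where it permutes the subgroup of order $5$ and fixes the other points. The space $V_{P\setminus5P}$ consists of the functions on that factor with sum zero on each coset of this subgroup. So this part of $V_S$ is preserved too.
\end{proof}

\section{Iterated wreath products of primitive groups}\label{sec:wreath}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
Let $r=1$. By \cite[Theorem~E]{BiKl10}, quoted in the introduction, only the groups $C_p\rtimes K$ with $K\lneqq\F_p^*$ need consideration. They are tame. They are $2$-closed by Burnside's theorem that a transitive group of prime degree is affine or $2$-transitive. The exceptional ones are $\Aff(7)$ and $\Aff(23)$, and for these primes $\langle2\rangle$ has index $2$ in $\F_p^*$. Theorem~\ref{thm:odd} now gives (4).

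\smallskip\noindent
\textit{Necessity.} Let $\Aut(\C)=P\wr B$, where $\C$ is cyclic, $P$ is primitive of degree $n$, and $B$ has degree $m\ge2$. Both $P$ and $B$ contain regular cycles. Let $D_1$ be the projection of $\C$ to a block of size $n$, and let $D_0\le D_1$ consist of the codewords supported on that block. Then $P$ acts trivially on $D_1/D_0$. As $D_1$ is generated by the shifts of a single word, $\dim(D_1/D_0)\le1$.

So $\C$ is the preimage in $D_1^m$ of a code $\C'\le(D_1/D_0)^m$, which we regard as the zero code of length $m$ if $D_0=D_1$. The group $(\Aut(D_0)\cap\Aut(D_1))\wr\Aut(\C')$ preserves $\C$. Hence
$$P=\Aut(D_0)\cap\Aut(D_1),\qquad B=\Aut(\C').$$
If $n$ is odd, then $D_1$ is $D_0$ or $D_0+\langle\mathbf1\rangle$, so $P=\Aut(D_0)$. If $n$ is even, both $\Aut(D_i)$ are $\Sym(n)$ by the case $r=1$. Thus $P$ and $B$ are realisable. By induction, so are every $P_i$ and every product $P_i\wr\dots\wr P_r$.

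Suppose that $P=\Sym(n)$ and $B=\Sym(2)\wr\Sym(2)$. Then $\C'=\langle1100,0011\rangle$. The pair $(D_0,D_1)$ is $(0,\langle\mathbf1\rangle)$ or $(\E_n,\F_2^n)$, where $\E_n$ is the even-weight code. So $\C$ consists either of the words constant on each half of the coordinates, or of the words of even weight on each half. Both codes admit the larger group $\Sym(2n)\wr\Sym(2)$, a contradiction.

\smallskip\noindent
\textit{Sufficiency.} Call a code \emph{separating} if no two coordinates agree on all codewords, that is, if its dual has no word of weight $2$. We show by induction that each permitted group is realised by a code, which is separating unless the group is $\Sym(2)\wr\Sym(2)$. For $\Sym(2)$ take $\F_2^2$, and for $\Sym(m)$ with $m\ge3$ take $\E_m$. The other primitive groups contain no transposition, so their codes are separating. Now consider a permitted group $P\wr B$, where $B=\Aut(\C')$ has degree $m$ and $\C'$ has already been constructed.

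Let $P=\Sym(n)$. Then $\C'$ is separating. Repeat each of its coordinates $n$ times to obtain a code $\mathcal I$; compare \cite{FHLX26,HMZ26}. The blocks are the classes of equal coordinates of $\mathcal I$, so $\Aut(\mathcal I)=P\wr B$. The code $\mathcal I$ has a word of weight $2$ only if $n=2$ and $\C'=\F_2^m$, which by our choices means $n=m=2$. So $\mathcal I^\perp$ is as required.

Otherwise $P=\Aut(D)$ has odd degree $n\ge7$. Passing to the dual if necessary, we may assume that $D\le\E_n$. With $\mathcal I$ as before, put $\C:=D^m\oplus\mathcal I$. The even-weight codewords supported on one block form $D$, and the block sums of the codewords form $\C'$. So the automorphisms of $\C$ preserving the block system form $P\wr B$.

Suppose that there are others. Then a minimal non-trivial block $\Delta'$ of $\Aut(\C)$, possibly the whole set, properly contains a block $\Delta$ of size $n$. The primitive group induced on $\Delta'$ contains an $n$-cycle $c\in P\wr B$ supported on $\Delta$. By \cite{Jo14}, a primitive group containing a cycle with at least three fixed points contains the alternating group. So the conjugates of $c$ under the stabiliser of $\Delta'$ generate $\Alt(\Delta')$. Then $\Alt(\Delta)$ preserves $D$, a contradiction. Hence $\Aut(\C)=P\wr B$. This group contains no transposition, so $\C$ is separating.

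All these codes are cyclic, because a wreath product of groups with regular cycles contains a regular cycle.
\end{proof}

\section{Direct products of symmetric groups}\label{sec:direct}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
The product $G$ contains a regular cycle if and only if the $n_i$ are pairwise coprime. We assume that they are.

Let $n_1\ge3$. The words of minimum weight in the product code $\E_{n_1}\otimes\dots\otimes\E_{n_r}$ are the indicator functions of the \emph{boxes}, the products of $r$ two-element sets. We show by induction on $r$ that a permutation preserving the set of boxes lies in $G$; for $r=1$ this is trivial. Distinct points $x,y$ lie in $\prod_{i:\,x_i=y_i}(n_i-1)$ common boxes. This number is largest exactly when they differ in the first coordinate only. So the lines in the first direction are permuted, and by induction we may assume that each line is fixed. For points on two given distinct lines, the same number shows whether $x_1=y_1$. Hence the permutation lies in $\Sym(n_1)$.

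Now let $n_1=2$, and put $m:=n_2\cdots n_r$ and $\Lambda:=\{2,\dots,r\}$. There is an orthogonal decomposition
$$\F_2^m=\bigoplus_{I\subseteq\Lambda}\Y_I,\qquad\Y_I:=\bigotimes_{i\in I}\E_{n_i}\otimes\bigotimes_{i\in\Lambda\setminus I}\langle\mathbf1\rangle,$$
into non-isomorphic absolutely irreducible modules for $\prod_{i\in\Lambda}\Sym(n_i)$. So the $G$-invariant codes correspond to the functions $\kappa$ from subsets of $\Lambda$ to $\{0,1,2\}$, by
$$\C=\{(u,v)\mid u\in\C_1,\ u+v\in\C_2\},\qquad\C_j:=\sum_{\kappa(I)\ge j}\Y_I.$$

For $w\in\F_2^m$ let $\phi_w$ interchange the two coordinates above each point of the support of $w$. With $*$ denoting the pointwise product, $\phi_w$ preserves $\C$ if and only if $w*\C_2\subseteq\C_1$, that is, $w\perp\C_2*\C_1^\perp$. The span of $\Y_I*\Y_J$ is the sum of the $\Y_W$ with $I\triangle J\subseteq W\subseteq I\cup J$. Hence only constant words $w$ give automorphisms precisely when
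\begin{equation}\label{eq:flip}
\begin{gathered}
\text{for each non-empty $W\subseteq\Lambda$ there are $I,J$ with}\\
\kappa(I)=0,\quad\kappa(J)=2,\quad I\triangle J\subseteq W\subseteq I\cup J.
\end{gathered}
\end{equation}

Suppose that $r\ge4$. Put $\kappa(\Lambda):=0$, put $\kappa(I):=2$ if $|\Lambda\setminus I|=1$, and put $\kappa(I):=1$ otherwise. Then \eqref{eq:flip} holds. The code $\C\cap\C^\perp$ consists of the words $(u,u)$ with $u\in\sum_{\kappa(I)=1}\Y_I$. This sum contains every $\Y_{\{i\}}$, so it is separating. Hence $\Aut(\C)$ permutes the $m$ pairs of coordinates. The induced group preserves $\C_1=\Y_\Lambda^\perp$, so it is $\prod_{i\in\Lambda}\Sym(n_i)$ by the first part. By \eqref{eq:flip} the kernel has order $2$. Thus $\Aut(\C)=G$.

Finally suppose that $r\le3$ and $\Aut(\C)=G$. Each $i\in\Lambda$ lies in a set $I$ with $\kappa(I)=1$, since otherwise $\Sym(n_i)$ acting on $u$ alone would preserve $\C$. By \eqref{eq:flip} with $W=\{i\}$, there are also two sets differing exactly in $i$ on which $\kappa$ takes the values $0$ and $2$. For $r=2$ these requirements conflict. For $r=3$ they force $\kappa(\Lambda)=1$ and $\kappa(\{2\})=\kappa(\{3\})=2-\kappa(\varnothing)$. Then \eqref{eq:flip} fails for $W=\Lambda$.
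\end{proof}

\section{An example: the smallest group of a given length}\label{sec:ex}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Let $G$ be the group preserving all shift-invariant binary codes on $\Z/N\Z$. It is the centraliser of the projections onto these codes, so it is $2$-closed; see also \cite[Theorem~A]{WuXi26}. The atoms of $G$, and of all its sections, are the cyclotomic classes. By Lemma~\ref{lem:linear}(1) and~(3) no wild group has this property, so $G$ is tame. By Theorem~\ref{thm:odd} we need only decide when $G$ is exceptional.

Suppose that it is. All elements of an atom have the same order. In case (1) of Definition~\ref{def:exc}, an element of $p$-power order in $H\setminus pH$ shows that $R$ is a $p$-group. Elements of prime power order outside $H$ show that either $H=X$ or $X$ is a $p$-group. So $N$ is $7^a$, $23^a$ or $3\cdot7^a$.

In case (2) the same reasoning shows that $R$ is a $\{3,5\}$-group and $X/H$ is a $5$-group. If $3$ divided $|R|$, then $3H\setminus R$ would contain an element of order $3|P|$. Reduction modulo $15$ shows that its class is not stable under $\Aut(P)$. So $N=3\cdot5^a$.

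Conversely, let $N=np^{a-1}$ for one of the four pairs $(n,p)$, and take $H=X$ and $R=nX$. The powers of $2$ modulo $N$ include all units congruent to $1$ modulo $n$, and $2$ is a primitive root modulo $5^a$. This gives the conditions on atoms. The section $G[H/R]$ preserves all cyclotomic classes modulo $n$. For these four lengths, \cite[Theorem~B]{WuXi26} shows that the group of all such permutations is $\Aff(n)$. So $G$ is exceptional.
\end{proof}

\end{document}
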